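\documentclass[a4paper,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{{\bf Stable divisors and deformations of\\ Moishezon manifolds of general type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
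\maketitle

\begin{abstract}
\noindent In this article, we study deformations of a compact complex manifold $X$ of general type which need not be projective. It is an old question, posed by Sundararaman and conjectured by Koll\'ar, whether these deformations are again of general type. We prove that they are, and that all the plurigenera are invariant, when the canonical model of $X$ is Gorenstein and the map to it sends the points of indeterminacy into a curve. This covers every smooth model of a Gorenstein canonical model with at most countably many rational curves, in every dimension. We also treat a class of non-Gorenstein canonical models. The general case is not settled here.

The proof rests on a higher dimensional version of Kodaira's theorem on the stability of exceptional curves. It applies to divisors which are contracted by a meromorphic map, and no holomorphic contraction is required.
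\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{K2}, J.~Koll\'ar proved that the small deformations of a projective variety of general type with canonical singularities are of general type and have the same plurigenera. His proof runs the minimal model program on the central fiber and extends each step to the family. He remarked that the projectivity of the central fiber is essential in this proof, but that the invariance of plurigenera should hold without it.

A compact complex manifold of general type is Moishezon, but in dimension at least three it need not be projective. Then we have neither an ample line bundle nor a K\"ahler form, and the cone theorem is not available. The purpose of this article is to give a method which does not use any of them on the central fiber.

The method has two steps. First we prove that certain divisors supported on the fixed locus of the pluricanonical systems survive in every deformation (Theorem \ref{stability}). Secondly we cut a pluricanonical divisor into small analytic pieces, attach one of these divisors to each piece, and deform the pieces separately. This gives enough meromorphic functions on the nearby fibers (Theorem \ref{main}).

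Both steps need additional hypotheses. Hence {\em our results are a partial solution of the problem}; the remaining cases are described in Section \ref{last}.
\vspace{3mm}

\noindent{\bf Notations}
\begin{itemize}
\item A {\bf family} is a smooth proper morphism $\pi:\XX\to S$ of complex spaces with connected fibers $X_{s}$. We write $P_{m}(X)=\dim H^{0}(X,\OO_{X}(mK_{X}))$.
\item The round-up $\lceil\,\cdot\,\rceil$ and the round-down $\lfloor\,\cdot\,\rfloor$ of a $\mathbb{Q}$-divisor are taken coefficientwise. For canonical, KLT, DLT and LC singularities we follow \cite{KM2}. A variety with canonical singularities is {\bf Gorenstein} if its canonical divisor is Cartier.
\item $\MM$ denotes the sheaf of meromorphic functions. For an effective Cartier divisor $C$ we set
\begin{equation}
\QQ(C):=\OO(C)/\OO\subset\MM/\OO .
\end{equation}
This is the normal sheaf of $C$, regarded as a sheaf of principal parts.
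\item The {\bf negativity lemma} is the following statement (\cite[Lemma 3.39]{KM2}; see \cite{W} for complex spaces). Let $g$ be a proper bimeromorphic morphism of normal spaces and let $B$ be a $\mathbb{Q}$-Cartier $\mathbb{Q}$-divisor on the source. If $-B$ is $g$-nef and $g_{*}B\geqq 0$, then $B\geqq 0$.
\end{itemize}

\subsection{Deformations of manifolds of general type}

The following question appears in \cite[p.201]{Su}. It is the smooth case of a conjecture in \cite{K3}, where its history is traced back to Iitaka, Moishezon, Nakamura and Ueno.

\begin{problem}\label{problem}
Is every small deformation of a compact complex manifold of general type again of general type? \fbox{}
\end{problem}

The plurigenera are invariant in families of surfaces (\cite{I}), in projective families (\cite{S1,S2}) and in families with K\"ahler total space (\cite{LPWZ}). They are not invariant for arbitrary compact complex manifolds (\cite{N}). For a Moishezon central fiber, the invariance is known when the canonical bundle is semiample (\cite[12.5.5]{KM1}, see the last section of \cite{K2}). We shall use the following theorem of S.~Rao and I-H.~Tsai.

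\begin{theorem}(\cite{RT})\label{RT}
If all the fibers of a family over a disc are Moishezon, then $P_{m}(X_{s})$ is independent of $s$ for every $m\geqq 1$. \fbox{}
\end{theorem}

Thus the point of Problem \ref{problem} is to prove that the nearby fibers are Moishezon. This is not automatic, because the Moishezon property is not open under deformations (\cite{C,LP}).

\subsection{The fixed divisor and the indeterminacy image}\label{fixed}

Let $X$ be a compact Moishezon manifold of dimension $n$. Suppose that there exists a bimeromorphic map
\begin{equation}
f:X\dashrightarrow Y
\end{equation}
onto a projective variety $Y$ with canonical singularities such that $K_{Y}$ is nef. When $X$ is of general type, we always take $Y$ to be the canonical model. It exists by \cite{BCHM}, and $K_{Y}$ is ample.

By the theorems of Moishezon (\cite{M}) and Hironaka, there exists a composition $p:W\to X$ of blowing ups with smooth centers such that $W$ is projective, $q:=f\circ p$ is a morphism, and the sum $F$ of the $q$-exceptional prime divisors has simple normal crossings. We write
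\begin{equation}
K_{W}=p^{*}K_{X}+K_{W/X}=q^{*}K_{Y}+K_{W/Y},
\end{equation}
where $K_{W/X}\geqq 0$ is $p$-exceptional and $K_{W/Y}\geqq 0$ is $q$-exceptional. We call
\begin{equation}
N:=p_{*}K_{W/Y}=\sum_{i=1}^{r}(a_{i}-1)E_{i}\qquad (a_{i}\in\mathbb{Q},\ a_{i}>1)
\end{equation}
the {\bf fixed divisor} of $X$, and we set $E:=\sum E_{i}$. If $X$ is of general type and $m$ is sufficiently divisible, $mN$ is the fixed part of $|mK_{X}|$. If $Y$ is Gorenstein, $N$ is integral.

Let $\mathrm{Ind}(f)\subset X$ be the indeterminacy locus of $f$. We call
\begin{equation}
Z:=q(p^{-1}(\mathrm{Ind}(f)))\subset Y
\end{equation}
the {\bf indeterminacy image}. Neither $N$ nor $Z$ depends on the choice of $W$.

\subsection{Stable divisors}

\begin{definition}
An effective divisor $D$ on $X$ is said to be {\bf stable}, if for every family $\pi:\XX\to S$ with $X_{0}=X$, after shrinking $S$ around $0$, there exists an effective Cartier divisor $\DD$ on $\XX$, flat over $S$, with $\DD|X=D$. \fbox{}
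\end{definition}

Kodaira proved that an exceptional curve of the first kind is stable (\cite{Kod}). This is the starting point of the invariance of plurigenera for surfaces. In higher dimension, the persistence of exceptional divisors of a contraction {\em morphism} is studied in \cite[Section 4]{K1}, and for projective $X$ all the steps of the minimal model program persist by \cite{K2}. In the next theorem $f$ is only meromorphic and $X$ need not be projective.

\begin{theorem}\label{stability}
In the notations of Section \ref{fixed}, the following hold.
\begin{enumerate}
\item[(1)] If $(X,\lceil N\rceil-N)$ is KLT, then $\lceil N\rceil$ is stable. In particular $N$ is stable whenever $Y$ is Gorenstein.
\item[(2)] Suppose that $(X,E)$ is LC, for instance that $E$ has normal crossings. Let $0<\lambda<1$ be a rational number and let $d_{1},\dots,d_{r}$ be nonnegative integers such that
\begin{equation}\label{range}
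\lambda a_{i}-1\leqq d_{i}\leqq\lambda a_{i}\qquad(1\leqq i\leqq r).
\end{equation}
Then $\sum d_{i}E_{i}$ is stable. In particular every $E_{i}$ is a difference of two stable divisors. \fbox{}
\end{enumerate}
\end{theorem}

\begin{example}
Blow up a point of a smooth canonically polarized surface, and then blow up a point of the exceptional curve. Then $(a_{1},a_{2})=(2,3)$, and Theorem \ref{stability} gives the stable divisors $E_{2}$, $E_{1}+E_{2}$ and $E_{1}+2E_{2}$. The curve $E_{1}$ is not stable, since it disappears when the two points are separated. \fbox{}
\end{example}

\subsection{Invariance of plurigenera}

Now we state the main result.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold of general type with canonical model $Y$. Suppose that the indeterminacy image $Z$ has dimension at most one, and that one of the following conditions holds.
\begin{enumerate}
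\item[(A)] $Y$ is Gorenstein.
\item[(B)] $(X,E)$ is LC, and $K_{Y}\cdot C\geqq 1$ for every irreducible curve $C\subset Z$.
\end{enumerate}
Let $\pi:\XX\to S$ be a family over a reduced irreducible complex space with $X_{0}=X$. Then every fiber $X_{s}$ is of general type, and
\begin{equation}
P_{m}(X_{s})=P_{m}(X)
\end{equation}
holds for every $s\in S$ and every $m\geqq 1$. \fbox{}
\end{theorem}

The hypothesis on $Z$ concerns only the points where $f$ is not holomorphic. The divisors $E_{i}$ may have images of any dimension up to $n-2$, and they need not be projective. There is no condition on the normal bundle of $Z$, and $Z$ need not be contractible. In the following cases the hypotheses depend only on the bimeromorphic class of $X$.

\begin{corollary}\label{birational}
Let $Y$ be a projective variety with Gorenstein canonical singularities and ample canonical divisor. Suppose that $Y$ contains at most countably many rational curves, or that $\dim Y\leqq 3$. Then the conclusion of Theorem \ref{main} holds for every compact complex manifold $X$ bimeromorphic to $Y$. \fbox{}
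\end{corollary}

As in the work of Levine (\cite{Le}) and Cao-P\u{a}un (\cite{CP}), we extend a pluricanonical form order by order, and we need the obstruction to lie in a multiplier ideal at every order. In \cite{CP}, where the central fiber is K\"ahler, this is an integrability hypothesis. Here we obtain it by deforming the local branches of the divisor separately, in the spirit of Horikawa's deformations of maps (\cite{H}). The new point is that each branch becomes unobstructed after we add a copy of $\lceil N\rceil$ to it. The price is a pole of bounded order along the deformation of $\lceil N\rceil$, and this does no harm in constructing meromorphic functions.

\section{Construction of stable divisors by vanishing theorems}

This section contains the proof of Theorem \ref{stability}. We prove a vanishing theorem for $q$ on the projective manifold $W$, and we transfer it to $X$ by the Leray spectral sequence of $p$. The transfer works only for $H^{0}$ and $H^{1}$, but these groups control the deformations of a divisor.

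\subsection{Setup}

We keep the notations of Section \ref{fixed} and set
\begin{equation}
B_{0}:=K_{W/Y}-K_{W/X}-p^{*}N .
\end{equation}
This $\mathbb{Q}$-divisor is $p$-exceptional, and
\begin{equation}\label{B0}
B_{0}\cdot\ell=-q^{*}K_{Y}\cdot\ell
\end{equation}
holds for every curve $\ell$ contracted by $p$.

\begin{lemma}\label{compare}
We have $B_{0}\geqq 0$, and every $p$-exceptional prime divisor is $q$-exceptional. \fbox{}
\end{lemma}
{\em Proof.} Since $K_{Y}$ is nef, the first assertion follows from (\ref{B0}) and the negativity lemma. Hence $K_{W/Y}\geqq K_{W/X}$. The support of $K_{W/X}$ contains every $p$-exceptional prime divisor, and $K_{W/Y}$ is $q$-exceptional. \fbox{}

\begin{lemma}\label{transfer}
Let $U\subset X$ be open, let $G$ be an effective divisor on $p^{-1}(U)$ and set $C:=p_{*}G$. Suppose that $G\geqq p^{*}C$. Then
\begin{equation}
p_{*}\OO(G)=\OO(C),\qquad p_{*}\QQ(G)=\QQ(C).
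\end{equation}
Consequently $H^{j}(U,\QQ(C))\to H^{j}(p^{-1}(U),\QQ(G))$ is bijective for $j=0$ and injective for $j=1$. \fbox{}
\end{lemma}
{\em Proof.} The divisor $G-p^{*}C$ is effective and $p$-exceptional, which gives the first equality. The second follows from $p_{*}\OO_{W}=\OO_{X}$ and $R^{1}p_{*}\OO_{W}=0$. The last assertion follows from the Leray spectral sequence. \fbox{}
\vspace{3mm}

Next we recall the infinitesimal deformations of a divisor. Let $\pi:\XX\to S$ be a family with $X_{0}=X$. For a local homomorphism from $\OO_{S,0}$ to an Artin local $\mathbb{C}$-algebra $R$ with residue field $\mathbb{C}$, let $X_{R}$ be the base change of $\XX$. Locally on $X$ we have $\OO_{X_{R}}\simeq\OO_{X}\otimes R$ and $\MM_{X_{R}}\simeq\MM_{X}\otimes R$. A {\bf divisor} on an open subset of $X_{R}$ is a section of $\MM_{X_{R}}^{*}/\OO_{X_{R}}^{*}$. It is effective if its local equations are holomorphic.

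Let $R'\to R$ be a surjection of such algebras whose kernel is spanned over $\mathbb{C}$ by one nonzero element $\tau$. Two divisors on $X_{R'}$ with the same restriction to $X_{R}$ differ by
\begin{equation}
\dv(1+\tau c)
\end{equation}
for a unique section $c$ of $\MM_{X}/\OO_{X}$.

\begin{lemma}\label{lift}
Let $U\subset X$ be open and let $\mathcal{C}$ be an effective divisor on $X_{R}|U$ which restricts to $C$ on $U$.
\begin{enumerate}
\item[(1)] Let $\mathcal{C}'$ be an effective lifting of $\mathcal{C}$ to $X_{R'}|U$. Then $\mathcal{C}'+\dv(1+\tau c)$ is effective if and only if $c$ is a section of $\QQ(C)$.
\item[(2)] If $H^{1}(U,\QQ(C))=0$, then $\mathcal{C}$ has an effective lifting. If $H^{0}(U,\QQ(C))=0$, it has at most one. \fbox{}
\end{enumerate}
\end{lemma}
{\em Proof.} Let $g$ be a local equation of $\mathcal{C}'$ and set $g_{0}:=g|X$. Then $g(1+\tau c)=g+\tau cg_{0}$ is holomorphic if and only if $cg_{0}$ is holomorphic. This proves (1). Effective liftings exist locally, since a local equation can be lifted. By (1) they form a torsor under $\QQ(C)$, and (2) follows. \fbox{}

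\subsection{Vanishing theorems for discrepancy divisors}

We set
\begin{equation}
\Gamma:=\lceil K_{W/Y}\rceil,\qquad A:=K_{W/Y}+F .
\end{equation}
The first lemma is standard; it appears in the proof that canonical singularities are rational (\cite[Section 1-3]{KMM}).

\begin{lemma}\label{KV}
Let $V\subset Y$ be open and let $M$ be an effective Cartier divisor on $V$, possibly zero. Then the pull-back of meromorphic functions gives
\begin{equation}
q_{*}\OO(q^{*}M+\Gamma)=\OO(M),\qquad q_{*}\QQ(q^{*}M+\Gamma)=\QQ(M),
\end{equation}
and the higher direct images of both sheaves vanish. \fbox{}
\end{lemma}
{\em Proof.} Since $\Gamma$ is effective and $q$-exceptional, $q_{*}\OO(\Gamma)=\OO_{Y}$. We have
\[
\Gamma\sim_{\mathbb{Q}}K_{W}+(\Gamma-K_{W/Y})-q^{*}K_{Y},
\]
and $(W,\Gamma-K_{W/Y})$ is KLT. Hence $R^{j}q_{*}\OO(\Gamma)=0$ for $j>0$ by the Kawamata-Viehweg vanishing theorem (\cite[Theorem 1-2-5]{KMM}). Also $R^{j}q_{*}\OO_{W}=0$ for $j>0$, since $Y$ has rational singularities. Now we apply the projection formula. \fbox{}
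\vspace{3mm}

The next lemma treats divisors between $0$ and $\Gamma$. We follow the cohomology along a minimal model program over $Y$. A similar technique is used in \cite{HW} to prove the rationality of singularities.

\begin{lemma}\label{lambda}
Let $0<\lambda<1$ be a rational number and let $G$ be an effective integral divisor on $W$ such that
\begin{equation}\label{between}
\lambda A-F\leqq G\leqq\lambda A .
\end{equation}
Then $R^{1}q_{*}\OO(G)=0$, and $H^{j}(W,\QQ(G))=0$ for $j=0,1$. \fbox{}
\end{lemma}
{\em Proof.} We have $K_{W}+F=q^{*}K_{Y}+A$, and the support of $A$ is $F$. For a small rational number $\varepsilon>0$, the pair $(W,F-\varepsilon A)$ is KLT and its log canonical divisor is numerically equivalent to $(1-\varepsilon)A$ over $Y$. Since $q$ is birational, by \cite[Corollary 1.4.2]{BCHM} there exists a finite minimal model program
\begin{equation}
W=W_{0}\dashrightarrow W_{1}\dashrightarrow\cdots\dashrightarrow W_{l}
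\end{equation}
for this pair over $Y$. Let $q_{i}:W_{i}\to Y$ be the structure morphism, and let $A_{i},F_{i},G_{i}$ be the strict transforms of $A,F,G$.

Each step is $A_{i}$-negative, so it is also a step of a $(K_{W}+F)$-program. Hence each $(W_{i},F_{i})$ is $\mathbb{Q}$-factorial and DLT. The divisor $A_{l}$ is effective, $q_{l}$-exceptional and $q_{l}$-nef. By the negativity lemma $A_{l}=0$, and hence $G_{l}=0$. Since $W_{l}$ and $Y$ have rational singularities, $R^{1}q_{l*}\OO(G_{l})=0$. Thus for the first assertion it suffices to construct injections
\begin{equation}\label{injection}
R^{1}q_{i*}\OO(G_{i})\hookrightarrow R^{1}(q_{i+1})_{*}\OO(G_{i+1}).
\end{equation}

Let $\phi:W_{i}\to T$ be the extremal contraction, and let $\phi^{+}:W_{i+1}\to T$ and $h:T\to Y$ be the induced morphisms. If $\phi$ is divisorial, then $\phi^{+}$ is the identity. We set
\[
\Theta_{i}:=F_{i}+G_{i}-\lambda A_{i}.
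\]
By (\ref{between}) we have $0\leqq\Theta_{i}\leqq F_{i}$. The divisor $G_{i}-(K_{W_{i}}+\Theta_{i})$ is numerically equivalent to $-(1-\lambda)A_{i}$ over $Y$, so it is $\phi$-ample. For a small rational number $\delta>0$, the pair $(W_{i},(1-\delta)\Theta_{i})$ is KLT and $G_{i}-(K_{W_{i}}+(1-\delta)\Theta_{i})$ is still $\phi$-ample. By the Kawamata-Viehweg theorem for $\mathbb{Q}$-Cartier Weil divisors,
\begin{equation}\label{stepvanish}
R^{j}\phi_{*}\OO(G_{i})=0\qquad(j>0).
\end{equation}

We claim that
\begin{equation}\label{stepequal}
\phi_{*}\OO(G_{i})=\phi^{+}_{*}\OO(G_{i+1}).
\end{equation}
This is clear for a flip, since $\phi$ and $\phi^{+}$ are small. Suppose that $\phi$ contracts a prime divisor $P$. The left side is contained in the right side. Conversely let $g$ be a nonzero local section of $\OO(G_{i+1})$. Since $A_{i}$ is $\phi$-negative, $\mult_{P}\phi^{*}A_{i+1}<\mult_{P}A_{i}$. Hence
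\begin{align*}
\mathrm{ord}_{P}\,g&\geqq-\mult_{P}\phi^{*}G_{i+1}\geqq-\lambda\mult_{P}\phi^{*}A_{i+1}\\
&>-\lambda\mult_{P}A_{i}\geqq-\mult_{P}G_{i}-1 .
\end{align*}
The two ends are integers. Therefore $\mathrm{ord}_{P}\,g\geqq-\mult_{P}G_{i}$, and (\ref{stepequal}) follows.

By (\ref{stepvanish}) and (\ref{stepequal}), the left side of (\ref{injection}) is $R^{1}h_{*}(\phi^{+}_{*}\OO(G_{i+1}))$. It injects into the right side by the Leray spectral sequence. This proves $R^{1}q_{*}\OO(G)=0$.

Finally $q_{*}\OO(G)=\OO_{Y}$ and $R^{1}q_{*}\OO_{W}=R^{2}q_{*}\OO_{W}=0$. Hence $q_{*}\QQ(G)=R^{1}q_{*}\QQ(G)=0$, which gives the second assertion. \fbox{}

\subsection{The construction of the stable divisors}

The following inequality will be used again in Section \ref{deform}.

\begin{lemma}\label{round}
Suppose that $(X,\lceil N\rceil-N)$ is KLT. Let $B$ be an integral divisor on $W$ with $B_{0}+B\geqq 0$. Then $\Gamma+B\geqq p^{*}\lceil N\rceil$. \fbox{}
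\end{lemma}
{\em Proof.} By the definition of $B_{0}$,
\[
K_{W/Y}+B\geqq K_{W/X}+p^{*}N=p^{*}\lceil N\rceil+\bigl(K_{W/X}-p^{*}(\lceil N\rceil-N)\bigr).
\]
By the KLT condition every coefficient of the last term is greater than $-1$. We obtain the lemma by rounding up. \fbox{}
\vspace{3mm}

\noindent{\em Proof of Theorem \ref{stability}}. Let $D$ be an effective divisor on $X$ such that
\begin{equation}\label{criterion}
H^{0}(X,\QQ(D))=H^{1}(X,\QQ(D))=0 .
\end{equation}
By Lemma \ref{lift}, $D$ has exactly one flat lifting to every $X_{R}$. Hence the relative Douady space of $\pi$ (\cite{P}) is locally isomorphic to $S$ at the point $[D]$. The universal subspace is flat over $S$ and its central fiber is a Cartier divisor, so it is a Cartier divisor near $X$. Thus (\ref{criterion}) implies that $D$ is stable.

For (1), we note that $p_{*}\Gamma=\lceil N\rceil$, and that $\Gamma\geqq p^{*}\lceil N\rceil$ by Lemmas \ref{compare} and \ref{round}. Lemmas \ref{transfer} and \ref{KV} give (\ref{criterion}) for $D=\lceil N\rceil$.

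For (2), set $D:=\sum d_{i}E_{i}$. The support of $p^{*}E$ is contained in $F$ by Lemma \ref{compare}. Since $(X,E)$ is LC, we have $p^{*}E\leqq K_{W/X}+F$. Together with $B_{0}\geqq 0$ and (\ref{range}), this gives
\begin{equation}\label{below}
p^{*}D\leqq\lambda\,p^{*}(N+E)\leqq\lambda A .
\end{equation}
Let $G$ be the divisor obtained from $\lfloor\lambda A\rfloor$ by replacing the coefficient of the strict transform of each $E_{i}$ by $d_{i}$. Then $G$ satisfies (\ref{between}), and $G\geqq p^{*}D$ by (\ref{below}). A component of $F$ which is neither $p$-exceptional nor the strict transform of some $E_{i}$ has coefficient $1$ in $A$, and hence coefficient $0$ in $G$. Therefore $p_{*}G=D$. Now Lemmas \ref{transfer} and \ref{lambda} give (\ref{criterion}).

For the last assertion we take $\lambda=1/a_{i}$. Then $D=\sum_{j}\lfloor a_{j}/a_{i}\rfloor E_{j}$ and $D-E_{i}$ both satisfy (\ref{range}). This completes the proof of Theorem \ref{stability}. \fbox{}

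\section{Deformations of pluricanonical divisors}\label{deform}

In this section $X$ and $\pi:\XX\to S$ are as in Theorem \ref{main}. We set $D:=\lceil N\rceil$. Under either (A) or (B), the pair $(X,D-N)$ is KLT, and
\begin{equation}\label{degree}
K_{Y}\cdot C\geqq 1\quad\mbox{for every irreducible curve $C\subset Z$.}
\end{equation}
By Theorem \ref{stability}, $D$ extends to an effective Cartier divisor $\DD$ on $\XX$, flat over $S$, after shrinking $S$ around $0$.

We fix a positive integer $m$ such that $mK_{Y}$ is a very ample Cartier divisor and $H^{1}(Y,\OO(mK_{Y}))=0$. The divisor $mN$ is an integral combination of stable divisors, by Theorem \ref{stability} (1) in the case (A) and by Theorem \ref{stability} (2) in the case (B). Hence after shrinking $S$ again, there exists a line bundle $\LL$ on $\XX$ such that
\begin{equation}
\LL|X=\OO_{X}(mK_{X}-mN).
\end{equation}
Let $\sigma_{Y}\in H^{0}(Y,\OO(mK_{Y}))$ be a general section and let $H$ be its divisor. As a pluricanonical form on $W$ it has the divisor $q^{*}H+mK_{W/Y}$. So it defines a section $\sigma$ of $\LL|X$ with divisor $p_{*}q^{*}H$. We set
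\begin{equation}
d:=mK_{Y}\cdot Z,\qquad e:=\max(d,1),
\end{equation}
where $d=0$ if $Z$ is empty. Let $\delta_{D}$ be the canonical section of $\OO_{X}(D)$. The goal of this section is the following.

\begin{proposition}\label{extension}
The section $\sigma\cdot\delta_{D}^{e}$ extends to a holomorphic section of $\LL(e\DD)$ on a neighbourhood of $X$ in $\XX$. \fbox{}
\end{proposition}

\subsection{Local divisors of small degree}

For $x\in\mathrm{Ind}(f)$, the set $q(p^{-1}(x))$ is connected and of positive dimension. Hence $Z$ is empty or of pure dimension one. For $x\notin\mathrm{Ind}(f)$, this set is a point.

We say that an open subset $V\subset Y$ is {\bf saturated} if it either contains $Z$ or is disjoint from $Z$. Then $q^{-1}(V)$ is a union of fibers of $p$. Since $p$ is proper,
\begin{equation}
X_{V}:=p(q^{-1}(V))
\end{equation}
is open in $X$ and $p^{-1}(X_{V})=q^{-1}(V)$. For a Cartier divisor $M$ on $V$, let $M_{X}:=p_{*}q^{*}M$ be its transform on $X_{V}$.

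\begin{lemma}\label{small}
Let $V$ be saturated and let $M$ be an effective Cartier divisor on $V$, possibly zero. If $V$ contains $Z$, assume that $M\cdot C\leqq 1$ for every component $C$ of $Z$. Then
\begin{equation}\label{smalleq}
p_{*}\OO(q^{*}M+\Gamma)=\OO(M_{X}+D)\quad\mbox{on $X_{V}$.}
\end{equation}
Moreover
\begin{align}
H^{0}(X_{V},\QQ(M_{X}+D))&=H^{0}(V,\QQ(M)),\label{small0}\\
H^{1}(X_{V},\QQ(M_{X}+D))&\hookrightarrow H^{1}(V,\QQ(M)),\label{small1}
\end{align}
where (\ref{small0}) is given by the pull-back of principal parts. \fbox{}
\end{lemma}
{\em Proof.} Set $B:=q^{*}M-p^{*}M_{X}$. It is $p$-exceptional, and it is zero over the set where $f$ is holomorphic. So $B=0$ if $V\cap Z=\emptyset$. If $V\supset Z$, the support of $B$ lies in the compact set $q^{-1}(Z)$. In both cases we may regard $B$ as a divisor on $W$.

Let $\ell$ be a curve contracted by $p$. If $\ell$ is disjoint from the support of $B$, then $(B_{0}+B)\cdot\ell\leqq 0$ by (\ref{B0}). Otherwise $V\supset Z$, the image $q(\ell)$ is a point or a component of $Z$, and
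\[
(B_{0}+B)\cdot\ell=(M-K_{Y})\cdot q_{*}\ell\leqq 0
\]
by (\ref{degree}). Hence $B_{0}+B\geqq 0$ by the negativity lemma. By Lemma \ref{round},
\[
q^{*}M+\Gamma\geqq p^{*}(M_{X}+D).
\]
Now all the assertions follow from Lemmas \ref{transfer} and \ref{KV}. \fbox{}
\vspace{3mm}

The divisor $H$ has large degree on $Z$, so Lemma \ref{small} does not apply to it near $Z$. But $H$ is general, so it meets $Z$ in $d$ distinct points $y_{1},\dots,y_{d}$, with intersection multiplicity one at each. We choose pairwise disjoint Stein open neighbourhoods $H_{i}$ of $y_{i}$ in $H$, and we set
\begin{equation}
V:=Y\setminus\Bigl(H\setminus\bigcup_{i}H_{i}\Bigr),\qquad V^{\circ}:=Y\setminus Z .
\end{equation}
Both sets are open and saturated, and $X=X_{V}\cup X_{V^{\circ}}$. Each $H_{i}$ is a closed Cartier divisor in $V$, of degree at most one on every component of $Z$, and
\begin{equation}\label{split}
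H|V=\sum_{i=1}^{d}H_{i},\qquad\QQ(H)|V=\bigoplus_{i=1}^{d}\QQ(H_{i}).
\end{equation}
Since $H_{i}$ is Stein, (\ref{small1}) gives
\begin{equation}\label{unobstructed}
H^{1}(X_{V},\QQ(H_{i,X}+D))=0 .
\end{equation}

We define the coherent subsheaf $\JJ\subset\MM_{X}$ by
\begin{equation}
\JJ:=p_{*}\OO(q^{*}H+\Gamma).
\end{equation}

\begin{lemma}\label{J}
The sheaf $\JJ$ contains $\OO_{X}$ and has the following properties.
\begin{enumerate}
\item[(1)] $\JJ=\OO(H_{X}+D)$ on $X_{V^{\circ}}$.
\item[(2)] $H^{1}(X,\JJ)=0$.
\item[(3)] Every $c\in H^{0}(X_{V},\JJ/\OO_{X})$ is a sum $\sum_{i}c_{i}$ with $c_{i}\in H^{0}(X_{V},\QQ(H_{i,X}+D))$. \fbox{}
\end{enumerate}
\end{lemma}
{\em Proof.} The first property is (\ref{smalleq}) for $V^{\circ}$. By the Leray spectral sequence and Lemma \ref{KV},
\[
H^{1}(X,\JJ)\hookrightarrow H^{1}(W,\OO(q^{*}H+\Gamma))=H^{1}(Y,\OO(H))=0 .
\]
Since $R^{1}p_{*}\OO_{W}=0$, we have $\JJ/\OO_{X}=p_{*}\QQ(q^{*}H+\Gamma)$. By Lemma \ref{KV} and (\ref{split}),
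\[
H^{0}(X_{V},\JJ/\OO_{X})=H^{0}(V,\QQ(H))=\bigoplus_{i}H^{0}(V,\QQ(H_{i})).
\]
We apply (\ref{small0}) to each summand. All these identifications are given by the pull-back of principal parts, so (3) follows. \fbox{}

\subsection{The inductive construction}

Let $\mathfrak{m}$ be the maximal ideal of $\OO_{S,0}$. We refine the $\mathfrak{m}$-adic filtration to a chain of ideals $\mathfrak{m}=I_{0}\supset I_{1}\supset\cdots$ with one dimensional successive quotients. We set $X^{(k)}:=X_{\OO_{S,0}/I_{k}}$. The restrictions of $\LL$ and $\DD$ to $X^{(k)}$ are denoted by the same letters.

\begin{lemma}\label{induction}
There exist meromorphic sections $\sigma_{k}$ of $\LL$ on $X^{(k)}$ and divisors $\HH_{1,k},\dots,\HH_{d,k}$ on $X^{(k)}|X_{V}$, compatible with the restrictions in $k$, such that $\sigma_{0}=\sigma$, $\HH_{i,0}=H_{i,X}$, and the following hold for every $k$.
\begin{enumerate}
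\item[(a)] $\dv\sigma_{k}+\DD$ is effective over $X_{V^{\circ}}$.
\item[(b)] Over $X_{V}$, each $\HH_{i,k}+\DD$ is effective and $\dv\sigma_{k}=\sum_{i}\HH_{i,k}$. \fbox{}
\end{enumerate}
\end{lemma}
{\em Proof.} The conditions hold for $k=0$. Suppose that the data have been constructed for $k$, and let $\tau$ span $I_{k}/I_{k+1}$.

First we lift the pieces one by one. By (\ref{unobstructed}) and Lemma \ref{lift}, each $\HH_{i,k}$ has a lifting $\HH_{i}'$ to $X^{(k+1)}|X_{V}$ such that $\HH_{i}'+\DD$ is effective. We set $\HH':=\sum_{i}\HH_{i}'$. We claim that
\begin{equation}\label{onecopy}
\HH'+\DD\ \mbox{ is effective over $X_{V}\cap X_{V^{\circ}}$.}
\end{equation}
In fact the set $V_{i}:=V\setminus(Z\cup H_{i})$ is saturated, and $H^{0}(X_{V_{i}},\QQ(D))=0$ by (\ref{small0}) with $M=0$. Over $X_{V_{i}}$, both $\HH_{i}'+\DD$ and $\DD$ are effective liftings of $D$. Applying the uniqueness in Lemma \ref{lift} at each order, we see that $\HH_{i}'=0$ there. A point of $V\setminus Z$ lies in all the $V_{i}$ with at most one exception, because the $H_{i}$ are disjoint. So near every point of $X_{V}\cap X_{V^{\circ}}$ at most one $\HH_{i}'$ is nonzero, and (\ref{onecopy}) follows.

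Secondly we lift the section locally. We choose an open covering $\{U_{\alpha}\}$ of $X$ and meromorphic sections $\sigma_{\alpha}'$ of $\LL$ on $X^{(k+1)}|U_{\alpha}$ lifting $\sigma_{k}$. The covering consists of sets of two kinds.
\begin{enumerate}
\item[(i)] The sets of the first kind are contained in $X_{V}$ and cover it. On them $\dv\sigma_{\alpha}'=\HH'$.
\item[(ii)] The sets of the second kind are contained in $X_{V^{\circ}}$ and cover it. On them $\dv\sigma_{\alpha}'+\DD$ is effective.
\end{enumerate}
Such liftings exist by (b) and (a) respectively, since units and holomorphic functions can be lifted locally. On $U_{\alpha}\cap U_{\beta}$ we write
\begin{equation}
\sigma_{\alpha}'=\sigma_{\beta}'\,(1+\tau c_{\alpha\beta}).
\end{equation}
Then $\{c_{\alpha\beta}\}$ is an additive cocycle of meromorphic functions on $X$. If both sets are of the first kind, $c_{\alpha\beta}$ is holomorphic. Otherwise $U_{\alpha}\cap U_{\beta}\subset X_{V^{\circ}}$. Then by (ii) and (\ref{onecopy}), both $\dv\sigma_{\alpha}'+\DD$ and $\dv\sigma_{\beta}'+\DD$ are effective liftings of $\dv\sigma_{k}+\DD$ there. By Lemma \ref{lift} (1), $c_{\alpha\beta}$ is a section of $\OO(H_{X}+D)$, which equals $\JJ$ by Lemma \ref{J} (1). Thus in all cases $c_{\alpha\beta}$ is a section of $\JJ$.

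Thirdly we glue. By Lemma \ref{J} (2), there exist $c_{\alpha}\in H^{0}(U_{\alpha},\JJ)$ with $c_{\alpha\beta}=c_{\alpha}-c_{\beta}$. Then
\begin{equation}
\sigma_{k+1}:=\sigma_{\alpha}'\,(1-\tau c_{\alpha})
\end{equation}
is a well defined meromorphic section of $\LL$ on $X^{(k+1)}$, and it lifts $\sigma_{k}$. It satisfies (a) by (ii), Lemma \ref{J} (1) and Lemma \ref{lift} (1).

It remains to restore (b). On the sets of the first kind, the differences $c_{\alpha}-c_{\beta}$ are holomorphic. So these $c_{\alpha}$ define a section $c\in H^{0}(X_{V},\JJ/\OO_{X})$, and
\[
\dv\sigma_{k+1}=\HH'+\dv(1-\tau c)\quad\mbox{over $X_{V}$.}
\]
We decompose $c=\sum_{i}c_{i}$ as in Lemma \ref{J} (3) and set
\begin{equation}
\HH_{i,k+1}:=\HH_{i}'+\dv(1-\tau c_{i}).
\end{equation}
By Lemma \ref{lift} (1), $\HH_{i,k+1}+\DD$ is effective. Since $\tau^{2}=0$, we have $\sum_{i}\HH_{i,k+1}=\dv\sigma_{k+1}$. This completes the proof of Lemma \ref{induction}. \fbox{}
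\vspace{3mm}

\noindent{\em Proof of Proposition \ref{extension}}. Let $\delta_{\DD}$ be the canonical section of $\OO_{\XX}(\DD)$. By (a) and (b), $\dv\sigma_{k}+e\DD$ is effective on the whole of $X^{(k)}$. We note that $e$ is independent of $k$. Hence the sections $\sigma_{k}\cdot\delta_{\DD}^{e}$ define an element of
\[
\varprojlim_{k}H^{0}(X^{(k)},\LL(e\DD)).
\]
By Grauert's comparison theorem (\cite[Chapter III, \S 3]{BS}), this limit is the $\mathfrak{m}$-adic completion of the stalk $(\pi_{*}\LL(e\DD))_{0}$. The stalk and its completion have the same image in $H^{0}(X,\LL(e\DD)|X)$. This image therefore contains $\sigma\cdot\delta_{D}^{e}$. \fbox{}

\section{Proofs of Theorem \ref{main} and Corollary \ref{birational}}\label{last}

\noindent{\em Proof of Theorem \ref{main}}. We take $n+1$ general sections of $\OO_{Y}(mK_{Y})$. They define a finite morphism $Y\to\mathbb{P}^{n}$. By Proposition \ref{extension}, the corresponding sections on $X$, multiplied by $\delta_{D}^{e}$, extend to sections $u_{0},\dots,u_{n}$ of $\LL(e\DD)$ near $X$.

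There is a point $x\in X$ with $u_{0}(x)\neq 0$ at which the differentials along $X$ of $u_{1}/u_{0},\dots,u_{n}/u_{0}$ are linearly independent. This is an open condition on $x\in\XX$, and $\pi$ is an open map. Hence there is a connected neighbourhood $S'$ of $0$ such that $X_{s}$ is Moishezon for every $s\in S'$. Any two points of $S'$ are joined by a finite chain of holomorphic discs in $S'$. By Theorem \ref{RT},
\[
P_{l}(X_{s})=P_{l}(X)\qquad(s\in S',\ l\geqq 1).
\]

The function $P_{l}(X_{s})$ is upper semicontinuous in the analytic Zariski topology, and $S$ is irreducible. So its minimum is attained on a dense open subset, which meets $S'$. Therefore $P_{l}(X_{s})\geqq P_{l}(X)$ for all $s\in S$ and all $l$. It follows that every fiber is of general type, and in particular Moishezon. Applying Theorem \ref{RT} to chains of discs in $S$, we complete the proof of Theorem \ref{main}. \fbox{}
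\vspace{3mm}

\noindent{\em Proof of Corollary \ref{birational}}. The variety $Y$ is the canonical model of $X$, so it suffices to prove that $\dim Z\leqq 1$. Since $p$ is a composition of blowing ups with smooth centers, its fibers are connected by chains of rational curves. For $x\in\mathrm{Ind}(f)$ the fiber $p^{-1}(x)$ is not contracted by $q$. Hence every point of $Z$ lies on a rational curve in $Y$. If $Y$ contains at most countably many rational curves, then $\dim Z\leqq 1$.

On the other hand, $p^{-1}(\mathrm{Ind}(f))$ is contained in the exceptional divisor of $p$. By Lemma \ref{compare} this implies $\dim Z\leqq n-2$, which settles the case $n\leqq 3$. \fbox{}

\begin{remark}
Problem \ref{problem} remains open outside the cases treated in Theorem \ref{main}, and the proof shows where each hypothesis is used. The condition $\dim Z\leqq 1$ gives the splitting (\ref{split}); if $Z$ has larger dimension, a general $H$ need not split near $Z$. The inequality (\ref{degree}) is needed in Lemma \ref{small}, and it may fail for a curve through a non-Gorenstein point of $Y$, even when $n=3$. Theorem \ref{stability} needs neither of these two conditions, but we do not know whether its KLT and LC hypotheses can be removed. \fbox{}
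\end{remark}

\end{document}
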